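\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title{Integral functionals for L\'evy processes with two-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary real L\'evy process we decide when an integral functional is finite at the first passage below zero, at the first visit to zero, and at infinity. The three answers are an integral test, an explicit series of Wiener type, and a capacity criterion. The integrand need not be monotone or continuous. We also show that the last two problems admit no integral test in general.
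\end{abstract}

\maketitle

\section{Introduction}

Let $Z=(Z_t)_{t\ge0}$ be a real L\'evy process and $f$ a nonnegative Borel function. With $\inf\emptyset=\infty$, put
\[
A_t(f):=\int_0^tf(Z_s)\,ds,\quad \zeta:=\inf\{t\ge0:Z_t\le0\},\quad T_y:=\inf\{t\ge0:Z_t=y\}.
\]
We study the almost sure finiteness of $A_\zeta(f)$, $A_{T_0}(f)$ and $A_\infty(f)$. If $Z$ is run at speed $1/f$, these are the times at which the new process leaves $(0,\infty)$, reaches $0$ and explodes. When $Z$ has no negative jumps, the new process is a continuous-state nonlinear branching process.

The infinite horizon has received most of the attention. For $Z$ drifting to $+\infty$, Erickson and Maller \cite{EM} settled the case of eventually non-increasing $f$. D\"oring and Kyprianou \cite{DK16} showed that the test is $\int^\infty f(y)dy<\infty$ when $Z$ has a finite positive mean and local times. Kolb and Savov \cite{KS} removed these two assumptions for a class of integrands including the continuous ones. Baguley, D\"oring and Kyprianou \cite{BDK} then treated measurable $f$ and standard Markov processes, killed ones included. In both papers the criterion is that $f$ be integrable against the potential measure outside some set which the process avoids, eventually or with positive probability. These sets remain to be identified for each process.

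An explicit test at a stopping time was found by Li and Zhou \cite[Theorem 2.1]{LZ}. Let $Z$ be spectrally positive and not a subordinator, with $\EE_0e^{-\lambda Z_1}=e^{\psi(\lambda)}$, and let $f>0$ be bounded on each $[\varepsilon,\infty)$. They proved that $A_\zeta(f)$ is a.s.\ finite or a.s.\ infinite on $\{\zeta<\infty\}$ according as
\begin{equation}\label{LZ}
\int^\infty\frac{f(1/\lambda)}{\lambda\psi(\lambda)}\,d\lambda
\end{equation}
converges or diverges. They also treated $\{\zeta=\infty\}$ for decreasing $f$. Related boundary tests are known for stable processes \cite{DK20} and for entrance from infinity \cite{BDS}. The latter uses the same renewal function as our proof of Theorem \ref{t1}.

Here we drop all assumptions on the jumps. The times $\zeta$ and $T_0$ then differ and lead to different answers. At $\zeta$, the test \eqref{LZ} survives once the negative jumps are deleted from the exponent. At $T_0$, the process may cross zero infinitely often before hitting it, and an integral test may not exist. Our main result, Theorem \ref{t2}, gives an explicit series that decides the question, with no regularity assumption on the L\'evy measure. At infinity we obtain a criterion involving only the potential measure, and we show that for non-lattice processes the hypotheses of \cite{DK16} are necessary for an integral test to exist.

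Section 2 contains the statements and their consequences for time-changed processes. The proofs are in Section 3.

\section{Notations and main results}

Write $\PP_x$ for the law of $Z$ started at $x$. We assume that $Z$ is not constant, and write $\EE_0e^{i\xi Z_t}=e^{-t\Psi(\xi)}$ with
\[
\Psi(\xi)=ib\xi+c\xi^2+\int_\R\big(1-e^{i\xi z}+i\xi z1_{\{|z|\le1\}}\big)\pi(dz).
\]
Let $U^\lambda(dy):=\int_0^\infty e^{-\lambda t}\PP_0(Z_t\in dy)dt$ and $U:=U^0$. Integrands are always nonnegative and Borel. The symbol $\asymp$ means that the ratio lies between two positive constants.

We begin with first passage. Let $\cC:=\{\zeta<\infty,\ Z_{\zeta-}=0\}$. On $\{\zeta<\infty\}\setminus\cC$ the path before $\zeta$ stays in a compact subset of $(0,\infty)$, so $A_\zeta(f)$ is finite for every locally bounded $f$. Hence only $\cC$ is of interest. Its probability is positive for one, and then every, $x>0$ exactly when $Z$ \emph{creeps downwards}. Vigon \cite{Vig} characterized this property in terms of $(b,c,\pi)$. Put
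\[
\psi_+(\lambda):=\lambda+c\lambda^2+\int_{(0,1]}(e^{-\lambda z}-1+\lambda z)\pi(dz).
\]

\begin{theorem}\label{t1}
Suppose that $Z$ creeps downwards and that $f$ is locally integrable on $(0,\infty)$. For every $x>0$ the following are equivalent:
\begin{itemize}
\item[(i)] $\PP_x(A_\zeta(f)<\infty\mid\cC)>0$;
\item[(ii)] $\PP_x(A_\zeta(f)<\infty\mid\cC)=1$;
\item[(iii)] $\displaystyle\int_1^\infty\frac{f(1/\lambda)}{\lambda\psi_+(\lambda)}\,d\lambda<\infty$.
\end{itemize}
\end{theorem}

In the setting of \cite{LZ} we have $\cC=\{\zeta<\infty\}$ and $\psi_+\asymp\psi$ at infinity, so we recover \eqref{LZ}.

We turn to $T_0$. The essential case is
\begin{equation}\label{H}
c=0,\qquad Z\text{ has unbounded variation},\qquad \int_\R\re\frac1{1+\Psi(\xi)}\,d\xi<\infty .
\end{equation}
Under \eqref{H}, $U^1$ has a bounded continuous density $u$, and $p(y):=u(y)/u(0)=\EE_0e^{-T_y}$. Moreover, with $h:=1-p$,
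\begin{equation}\label{FH}
H(y):=h(y)+h(-y)=\frac1{\pi u(0)}\int_\R(1-\cos\xi y)\re\frac1{1+\Psi(\xi)}\,d\xi ;
\end{equation}
see \cite[Section II.5]{Ber} and \cite[Section 43]{Sato}. The strong Markov property gives $p(x+y)\ge p(x)p(y)$. Thus $p>0$ and $H$ is subadditive. Also $H$ is even, continuous, positive off $0$, at most $2$, and tends to $2$ at infinity. It need not be monotone on $(0,\infty)$.

For integers $n\ge0$ define
\[
S_n:=\{y:2^{-n-1}<H(y)\le2^{-n}\},\quad y_n:=\min\{y>0:H(y)=2^{-n}\},\quad v_n:=2^ny_n .
\]
We call the $S_n$ \emph{shells}. By subadditivity $v_n$ is non-increasing, and $v_n\to0$ by Lemma \ref{lG} below. We group the shells into \emph{blocks}
\[
B_k:=\bigcup\{S_n:2^{-k-1}<v_n\le2^{-k}\},\qquad k\in\mathbb Z .
\]
Each block is a finite, possibly empty, union of consecutive shells, and it depends only on $H$.

\begin{theorem}\label{t2}
Assume \eqref{H}. Let $f$ be locally integrable on $\R\setminus\{0\}$ and let $x\ne0$. Then $\PP_x(A_{T_0}(f)<\infty\mid T_0<\infty)$ equals $1$ if
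\begin{equation}\label{W}
\sum_k\int_0^1\min\Big\{1,\int_{B_k}f(y)H(y)1_{\{h(y)>sH(y)\}}\,dy\Big\}\,ds<\infty,
\end{equation}
and equals $0$ otherwise.
\end{theorem}

Roughly, $h(y)/H(y)$ is the chance of visiting $y$ before $0$, and $H(y)$ is the local time collected at $y$ if it is visited. The proof shows that visits within a block are strongly correlated, while distant blocks are almost independent. Zero-one laws for the path next to a visit to a point go back to Millar \cite{M76}; we prove the one we need.

Together the two theorems cover $T_0$ for every L\'evy process. A compound Poisson process takes finitely many values before $T_0$, so there is nothing to decide. Any other process that hits points and fails \eqref{H} has $c>0$, or has bounded variation and nonzero drift \cite[Section 43]{Sato}. It therefore creeps, say downwards, and $\PP_y(\cC)\to1$ as $y\downarrow0$. Apply the strong Markov property at the entrance time of $(0,\varepsilon]$ and let $\varepsilon\to0$. This shows that a.s.\ on $\{T_0<\infty\}$ the sign of $Z$ is constant just before $T_0$. By the Markov property at rational times, Theorem \ref{t1} applies to $Z$ or to $-Z$ according to that sign.

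Next we consider the infinite horizon. For transient $Z$ and $f:\R\to[0,\infty]$, define
\[
\Capa_x(f):=\lim_{M\to\infty}\ \sup_g\ \frac{\big(\int g(x+y)U(dy)\big)^2}{\iint g(x+y)g(x+y+z)U(dy)U(dz)} .
\]
The supremum is over $0\le g\le f$ with $M\le\int g(x+y)U(dy)<\infty$, and $\sup\emptyset=0$.

\begin{theorem}\label{t3}
If $Z$ is transient, then for every $f$ and $x$,
\begin{equation}\label{cap}
\PP_x(A_\infty(f)=\infty)\le\Capa_x(f)\le2\,\PP_x(A_\infty(f)=\infty).
\end{equation}
If $Z$ drifts to $+\infty$, $f$ is locally bounded on $(0,\infty)$ and $x>0$, then $\PP_x(A_\infty(f)<\infty\mid\zeta=\infty)$ equals $1$ when $\Capa_x(f1_{[1,\infty)})=0$, and equals $0$ otherwise.
\end{theorem}

The upper bound in \eqref{cap} is the second moment inequality of Kochen and Stone \cite{KoSt}. The statement is modelled on the Martin capacity estimate for hitting probabilities of Benjamini, Pemantle and Peres \cite{BPP}.

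Unlike \eqref{W}, this criterion is variational, and we do not reduce it to a closed formula. However, neither criterion can be replaced by an integral. Fix the starting point. Call a Borel measure $\nu$ a \emph{test} for a functional on a given event if, for every continuous $f$, the functional is a.s.\ finite on that event exactly when $\int f\,d\nu<\infty$.

\begin{proposition}\label{p1}
{\rm(i)} There is a process satisfying \eqref{H} for which no measure on $\R\setminus\{0\}$ is a test for $A_{T_0}$ on $\{T_0<\infty\}$.

{\rm(ii)} Let $Z$ be non-lattice and drift to $+\infty$. If $\EE_0|Z_1|=\infty$, or if the integral in \eqref{H} diverges, then no measure on $(0,\infty)$ is a test for $A_\infty$ on $\{\zeta=\infty\}$.
\end{proposition}

Convergence of the integral in \eqref{H} is equivalent to the existence of local times \cite[Theorem V.1]{Ber}. So part (ii) is a converse to the theorem of \cite{DK16}.

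Finally, take $f>0$ and set $X_t:=Z_{\eta(t)}$, where $\eta$ is the inverse of $t\mapsto A_t(f)$. On $\{T_0<\infty\}$, the process $X$ reaches $0$ in finite time if $A_{T_0}(f)<\infty$, and otherwise converges to $0$ without reaching it. A symmetry assumption on either $f$ or $h$ turns \eqref{W} into an integral.

\begin{corollary}\label{c1}
In Theorem \ref{t2}, suppose that $f(y)\asymp f(-y)$ near $0$, or that $h(y)\asymp h(-y)$ near $0$. Then \eqref{W} is equivalent to $\int_{-1}^1f(y)H(y)dy<\infty$. In particular, for $f(y)=|y|^{-\theta}$ with $\theta>1$, the process $X$ reaches $0$ in finite time with positive probability if and only if
\[
\int_1^\infty\xi^{\theta-1}\re\frac1{1+\Psi(\xi)}\,d\xi<\infty .
\]
For $\theta=1$ the same holds with $\log\xi$ in place of $\xi^{\theta-1}$.
\end{corollary}

This is the two-sided counterpart of the extinction test $\int^\infty\lambda^{\theta-1}\psi(\lambda)^{-1}d\lambda<\infty$ of \cite{LZ}, which for $\theta=1$ is Grey's condition.

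\section{Proofs of the main results}

We start with two general lemmas. In the first, $(\sigma,I)$ is either $(\zeta,(0,\infty))$ or $(T_0,\R\setminus\{0\})$, and $\cC_\sigma:=\{\sigma<\infty,\ Z_{\sigma-}=0\}$.

\begin{lemma}\label{l01}
Suppose that $U^1$ has a bounded density and that $f$ is locally integrable on $I$. Let $x\in I$. Then $\PP_x$-a.s.\ $A_t(f)<\infty$ for all $t<\sigma$. Let $E$ be one of the events $\cC_\sigma\cap\{A_\sigma(f)<\infty\}$ and $\cC_\sigma\cap\{A_\sigma(f)=\infty\}$. If $\liminf_{I\ni y\to0}\PP_y(E)>0$, then $\PP_x(\cC_\sigma\setminus E)=0$.
\end{lemma}

\begin{proof}
Let $\sigma_j:=\sigma\wedge\inf\{t:|Z_t|\le1/j\}$. By quasi-left-continuity, a.s.\ $\sigma_j\uparrow\sigma$ and $\cC_\sigma=\{\sigma_j<\sigma\text{ for all }j,\ \sup_j\sigma_j<\infty\}$. So for $t<\sigma$ the path on $[0,t]$ stays in a compact subset of $I$. Since $A_t(g)$ has finite mean for every integrable $g$, the first claim follows.

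Up to a null set, $F:=\cC_\sigma\setminus E$ belongs to $\bigvee_j\cF_{\sigma_j}$, where $(\cF_t)$ is the filtration of $Z$. On $\{\sigma_j<\sigma\}$ we have $\PP_x(F\mid\cF_{\sigma_j})=\PP_{Z_{\sigma_j}}(F)\le1-\varepsilon$ for some $\varepsilon>0$ and all large $j$. By L\'evy's zero-one law the left side tends to $1$ on $F$. Hence $\PP_x(F)=0$.
\end{proof}

From now on $\ee$ is an independent exponential time with mean one.

\begin{lemma}\label{lcap}
Let $\tau$ be $\infty$ or $T_0\wedge\ee$, and let $\EE$ refer to any $\sigma$-finite initial measure. If $\EE A_\tau(f)<\infty$, there is $0\le g\le f$ with
\[
\tfrac12\EE[A_\tau(g)^2]\le\EE A_\tau(g)=\EE[1-e^{-A_\tau(f)}].
\]
\end{lemma}

\begin{proof}
By the Radon--Nikodym theorem there is $0\le g\le f$ such that, for all $\varphi\ge0$,
\[
\EE A_\tau(g\varphi)=\EE\int_0^\tau e^{-A_s(f)}f(Z_s)\varphi(Z_s)\,ds .
\]
The choice $\varphi=1$ gives the equality. Now take $\varphi(y)=\EE_yA_\tau(g)$. By the Markov property the left side is $\frac12\EE[A_\tau(g)^2]$, and the right side is
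\[
\EE\int_0^\tau e^{-A_s(f)}f(Z_s)\int_s^\tau g(Z_t)\,dt\,ds=\EE\int_0^\tau(1-e^{-A_t(f)})g(Z_t)\,dt\le\EE A_\tau(g).\qedhere
\]
\end{proof}

In the next three lemmas we assume \eqref{H} and put $\tau:=T_0\wedge\ee$. Define
\[
D_y(x):=p(y-x)-p(-x),\qquad G(x,y):=p(y-x)-p(-x)p(y)=p(-x)h(y)+D_y(x),
\]
and $Q(x,y):=\PP_x(T_y<\tau)$ for $y\ne0$. The strong Markov property gives the standard identities
\[
\EE_xA_\tau(g)=u(0)\int G(x,y)g(y)\,dy,\qquad Q(x,y)=\frac{G(x,y)}{G(y,y)} .
\]
Note that $G(x,y)=G(-y,-x)$ and $G(y,y)=H(y)-h(y)h(-y)$. Hence
\begin{equation}\label{basic}
\begin{gathered}
\tfrac12H(y)\le\big(1-\tfrac14H(y)\big)H(y)\le G(y,y)\le H(y),\\
G(x,y)\le H(x)\wedge H(y),\qquad Q(x,y)\le2H(x)/H(y).
\end{gathered}
\end{equation}
From $p(x+y)\ge p(x)p(y)$ and the definition of $D$ we also have
\begin{equation}\label{D}
-h(y)\le D_y(x)\le h(-y),\qquad D_{a+w}(x)=D_a(x)+D_w(x-a).
\end{equation}

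\begin{lemma}\label{lG}
We have $H(y)/y\to\infty$ as $y\downarrow0$. For nonzero $x,a,w$,
\begin{gather}
|D_a(x-w)-D_a(x)|\le11H(a)H(w)/H(x),\label{second}\\
Q(x,w)+Q(x,-w)\ge p(-x)-11H(w)/H(x).\label{pm}
\end{gather}
If $H(2^ja)\le R$ for $0\le j<m$, then
\begin{equation}\label{add}
|D_a(x)-2^{-m}D_{2^ma}(x)|\le22H(a)R/H(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta_y$ be the exit time of $(-y,y)$. Under $\PP_0$ we have $\vartheta_y\le T_y$, so translation and \eqref{basic} give
\[
\EE_0[\vartheta_y\wedge\ee]\le u(0)\int_{-y}^yG(-y,z-y)\,dz\le2u(0)yH(y).
\]
As $c=0$, we have $\Psi(\xi)=o(\xi^2)$. So $y^{-1}Z_{y^2t}\to0$ in probability as $y\downarrow0$, locally uniformly in $t$. Thus $y^{-2}(\vartheta_y\wedge\ee)\to\infty$ in probability, and the first claim follows.

By \eqref{D}, the left side of \eqref{second} is symmetric in $a,w$ and is at most $H(a)\wedge H(w)$. We may therefore assume $H(a),H(w)\le H(x)/4$. Put $x':=x-w$, so that $H(x')\ge3H(x)/4$ and $H(a-x')\ge H(x)/2$. The strong Markov property at $T_{x'}$ and translation give
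\begin{align*}
|Q(x,a)-Q(x',a)|&\le1-\PP_x(T_{x'}<T_a\wedge\tau)\\
&\le h(-w)+Q(w,-x')+Q(w,a-x')\le H(w)+\frac{20H(w)}{3H(x)} .
\end{align*}
Also $D_a(x')-D_a(x)=G(x',a)-G(x,a)-h(a)D_w(x)$. Since $G(a,a)\le H(a)$, $|D_w(x)|\le H(w)$ and $H(x)\le2$, we obtain \eqref{second}.

Next, $G(x,w)+G(x,-w)=p(-x)H(w)+D_{-w}(x)-D_{-w}(x-w)$, which gives \eqref{pm}.

Finally, $|D_{2a}(x)-2D_a(x)|\le11H(a)^2/H(x)$ by \eqref{D} and \eqref{second}. Put $b_j:=2^jH(a)$, so that $H(2^ja)\le b_j\wedge R$ for $j<m$. Telescoping bounds the left side of \eqref{add} by
\[
\frac{11}{2H(x)}\sum_{j<m}2^{-j}H(2^ja)^2\le\frac{11H(a)}{2H(x)}\sum_{j\ge0}\min\{b_j,R^2/b_j\}.
\]
The last sum is at most $4R$.
\end{proof}

We now single out the ranges in which $H$ grows almost linearly in some direction. Put
\[
t(a,m):=\frac{H(2^ma)}{2^mH(a)},\qquad a\ne0,\ m\ge0 .
\]
This is non-increasing in $m$, and $t(a,m+m')=t(a,m)\,t(2^ma,m')$. Fix $\delta:=10^{-3}$. Call a pair $(r,R)$ with $0<r<R\le\delta$ \emph{straight} if there are $a,m$ such that
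\[
H(a)\le r,\qquad H(2^ma)\ge R,\qquad t(a,m)\ge1-\delta .
\]
Its \emph{core} is the set $\{w:r/\delta\le H(w)\le\delta R\}$.

\begin{lemma}\label{lstr}
Let $(r,R)$ be straight.

{\rm(a)} There are $x,x'$ such that $Q(x,w)\vee Q(x',w)\ge1/2$ for every $w$ in the core.

{\rm(b)} If $r/\delta\le2^{-n'}<2^{-n}\le\delta R$, then $v_n<4v_{n'}$.
\end{lemma}

\begin{proof}
We may take $m\ge1$ minimal with $H(2^ma)\ge R$. With $N:=2^m$ we then have $R\le NH(a)\le2R/(1-\delta)\le3R$. Telescoping $h(Na)$ and $h(-Na)$ gives
\[
\sum_{i=1}^N\big[D_a(ia)-D_a((1-i)a)\big]=H(Na)\ge(1-\delta)NH(a).
\]
Each term is at most $H(a)$ by \eqref{D}. So some term with $i>N/2$ is at least $(1-2\delta)H(a)$. For this $i$ put $x:=ia$ and $x':=(1-i)a$. For $N/2\le j\le N$, subadditivity gives $(\frac12-\delta)NH(a)\le H(ja)\le NH(a)$. Hence
\[
R/3\le H(x),H(x')\le3\delta .
\]
By \eqref{D}, $D_a(x)\ge h(-a)-2\delta H(a)$ and $D_a(x')\le-h(a)+2\delta H(a)$. Therefore
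\[
Q(x,a)\ge1-5\delta,\qquad Q(x',a)\le4\delta .
\]

Let $w$ be in the core. Then $\PP_x(T_a<T_w<\tau)\le Q(a,w)\le2\delta$. The strong Markov property at $T_w$ gives
\[
Q(x',w)Q(w,a)\le4\delta,\qquad (Q(x,w)-2\delta)(1-Q(w,a))\le5\delta .
\]
One of $Q(w,a)$ and $1-Q(w,a)$ is at least $1/2$, so $Q(x,w)\wedge Q(x',w)\le12\delta$. The same holds for $-w$. On the other hand, \eqref{pm} gives $Q(z,w)+Q(z,-w)\ge1-36\delta$ for $z=x,x'$.

Suppose that $Q(x',w)\le12\delta$. Then $Q(x',-w)\ge1-48\delta$, so $Q(x,-w)\le12\delta$, and so $Q(x,w)\ge1-48\delta$. The other case is symmetric. This proves (a), and also $|Q(x,w)-Q(x',w)|\ge1-60\delta$. Since $G(w,w)\ge(1-\delta)H(w)$ and $|p(-x)-p(-x')|\le3\delta$, we get
\begin{equation}\label{far}
|D_w(x)-D_w(x')|\ge(1-64\delta)H(w).
\end{equation}

For (b), take $w:=y_{n'}$ and let $l$ be the least integer with $2^lw>y_n$. Then $H(2^jw)\le2^{-n}\le\delta R$ for $j<l$. By \eqref{add} and \eqref{D}, the left side of \eqref{far} is at most $(t(w,l)+132\delta)H(w)$. Hence $t(w,l)>1/2$. As $H(2^lw)\le2^{1-n}$, this gives $2^l<2^{2+n'-n}$. Thus $v_n<2^{n+l}y_{n'}<4v_{n'}$.
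\end{proof}

Discard finitely many blocks and list the remaining nonempty ones as
\[
\Delta_j=\{y:r_{j+1}<H(y)\le r_j\},\qquad r_j=2^{-n_j},\quad j\ge1 .
\]
We arrange that $r_1\le\delta$ and $11r_1/H(1)\le p(-1)/2$. Note that $r_{j+1}\le r_j/2$ and $v_{n_j}>4v_{n_{j+3}}$. Put
\[
\cE(g):=\iint H(x)g(x)G(x,y)g(y)\,dx\,dy .
\]
Call a set \emph{$\beta$-linked} if $\cE(g)\ge\beta(\int gH)^2$ for every $g\ge0$ that vanishes outside it and has $\int gH<\infty$.

\begin{lemma}\label{lblock}
There are constants $C<\infty$, $\rho\in(0,1)$ and $\beta>0$ with the following properties.

{\rm(a)} Let $x\in\Delta_j$ and $y\in\Delta_k$. If $j\le k$, then $|D_y(x)|\le C\rho^{k-j}H(y)$. For all $j,k$,
\[
G(x,y)\le h(y)+C\rho^{|k-j|}H(y).
\]

{\rm(b)} Every $\Delta_k$ is $\beta$-linked.
\end{lemma}

\begin{proof}
(a) Since $2^{-10}<\delta$, we have $r_{i+23}/\delta\le r_{i+13}<r_{i+10}\le\delta r_i$. Also $v_{n_{i+10}}>4v_{n_{i+13}}$. By Lemma \ref{lstr}(b), no pair $(r_{i+23},r_i)$ is straight.

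For $i\le k$ let $m_i$ be the least $m\ge0$ with $H(2^my)\ge r_i$. Then $H(2^{m_i}y)\le2r_i$. If $i+24\le k$, the point $a:=2^{m_{i+24}}y$ has $H(a)\le r_{i+23}$, and so $t(a,m_i-m_{i+24})<1-\delta$. Multiplying these bounds gives
\[
t(y,m_i)\le(1-\delta)^{\lfloor(k-i)/24\rfloor}.
\]
For $j<k$, choose $i=\lceil(j+k)/2\rceil$ and apply \eqref{add} with $R=r_i$. We obtain
\[
|D_y(x)|\le\big(t(y,m_i)+22\cdot2^{j+1-i}\big)H(y)\le C\rho^{k-j}H(y).
\]
For $j=k$ use \eqref{D}. The bound on $G$ follows when $j\le k$. When $j>k$, \eqref{basic} gives $G(x,y)\le H(x)\le2^{k+1-j}H(y)$.

(b) A union of $J$ sets that are $\beta$-linked is $\beta/J^2$-linked: restrict $g$ to the set carrying the largest part of $\int gH$. Next suppose that $Q(x,\cdot)\ge\varepsilon$ on a set $B$, for some $x$. For $g$ vanishing outside $B$, \eqref{basic} gives
\[
\EE_xA_\tau(g)\ge\tfrac12\varepsilon u(0)\int gH,\qquad \EE_x[A_\tau(g)^2]\le2u(0)^2\cE(g).
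\]
So $B$ is $\varepsilon^2/8$-linked. By Lemma \ref{lstr}(a), cores of straight pairs are linked with a uniform constant.

The same is true of the shells in $\{H\le r_1\}$. Indeed, by \eqref{pm} with $x=1$, such a shell is the union of a set on which $Q(1,\cdot)\ge p(-1)/4$ and of its mirror image. For $g$ vanishing outside a shell, the identity $G(x,y)=G(-y,-x)$ gives $\cE(g(-\,\cdot))\ge\cE(g)/2$. So the mirror image is linked too.

It remains to cover a block $S_n\cup\dots\cup S_{n'}$ by a bounded number of cores and shells. Put $m:=n'-n+1$ and $a:=2^{-m}y_n$. Since $v_n<2v_{n'}$, we have $a<y_{n'}$. Together with subadditivity this gives $2^{-n'-1}\le H(a)<2^{-n'}$. Hence $t(a,m)>1/2$, and
\[
2^{l-n'-2}<H(2^la)<2^{l-n'},\qquad H(2^la)\le2^{-n}\le\delta,\qquad 0\le l\le m .
\]
Split $\{0,\dots,m\}$ into at most $J$ integer intervals $[l,l']$ with $t(a,l')\ge(1-\delta)t(a,l)$, where $J$ depends only on $\delta$. If $l'\ge l+2$, the pair $(H(2^la),H(2^{l'}a))$ is straight. Its core contains $S_{n'-i}$ whenever $l+11\le i\le l'-12$. So the block is covered by at most $J$ cores and $23J$ of its own shells.
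\end{proof}

We can now prove the results of Section 2.

\begin{proof}[Proof of Theorem \ref{t1}]
A process that creeps hits points, so $U^1$ has a bounded density \cite[Theorem II.16]{Ber} and Lemma \ref{l01} applies. On $\cC$, the time $\zeta$ lies strictly between two consecutive jumps of modulus greater than $1$ (or before the first one). By the strong Markov property at these jump times, the process with such jumps removed also creeps, and it suffices to prove the theorem for that process and all starting points. So assume that $\pi$ is carried by $[-1,1]$.

Let $\kappa$, $V$ and $\mu$ be the Laplace exponent, potential measure and L\'evy measure of the ascending ladder height process, and write $V(y):=V([0,y])$. If $-Z$ is a subordinator, read $\kappa=1$, $V=\delta_0$ and $\mu=0$. We use the following facts, with constants $k_1,k_2>0$.
\begin{itemize}
\item The potential measure of the descending ladder height process has a continuous, strictly positive density $\hat v$ on $[0,\infty)$, and $\PP_x(\cC)=\hat v(x)/\hat v(0)$ \cite[Theorems III.5 and VI.19]{Ber}.
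\item We have $\EE_xA_\zeta(g)=\int_0^\infty G_\zeta(x,y)g(y)dy$, where by \cite[Theorem VI.20]{Ber}
\[
G_\zeta(x,y)=k_1\int_{[(y-x)^+,\,y]}\hat v(x+w-y)V(dw).
\]
\item We have $\mu((y,\infty))=k_2\int_0^\infty\hat v(z)\pi((y+z,\infty))dz$; see \cite{Vig} or \cite[Theorem 7.8]{Kyp}.
\item A process creeps in both directions if and only if $c>0$ \cite{M73}. So $\kappa$ has a positive drift if and only if $c>0$.
\item We have $V(y)\asymp1/\kappa(1/y)$ \cite[Proposition III.1]{Ber}.
\end{itemize}
Since $\hat v\asymp1$ on $[0,1]$, we get $\mu((y,\infty))\asymp\int(z-y)^+\pi(dz)$. Integrating against $\lambda^2e^{-\lambda y}dy$ yields $\lambda\kappa(\lambda)\asymp\psi_+(\lambda)$ for $\lambda\ge1$. Therefore
\begin{equation}\label{V}
V(y)\asymp\frac1{y\,\psi_+(1/y)},\qquad 0<y\le1,
\end{equation}
and (iii) is equivalent to $\int_0^1f(y)V(y)dy<\infty$. Moreover, for some constant $C$ and all $x,y\in(0,1]$,
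\begin{equation}\label{Gz}
C^{-1}V(y)1_{\{y<x\}}\le G_\zeta(x,y)\le CV(y).
\end{equation}

Suppose that (iii) holds. Then $\EE_xA_\zeta(f1_{(0,1]})<\infty$ for $x\le1$, and $\PP_x(\cC)\to1$ as $x\downarrow0$. Lemma \ref{l01} gives (ii) for all $x>0$. Clearly (ii) implies (i).

Suppose that (iii) fails, and let $x\le1$. Put $g_n:=(f\wedge n)1_{(0,x)}$ and $I_n:=\int g_n(y)V(y)dy$, so that $I_n\to\infty$. By \eqref{Gz} and the Markov property,
\[
\EE_xA_\zeta(g_n)\ge I_n/C,\qquad \EE_x[A_\zeta(g_n)^2]\le2C^2I_n^2 .
\]
The Paley--Zygmund inequality gives $\PP_x(A_\zeta(f)=\infty)\ge1/(8C^4)$. Since $\PP_x(\cC)\to1$ as $x\downarrow0$, Lemma \ref{l01} shows that (i) fails for all $x>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Step 1: a zero-one law.} Since $U^1$ has a density, the compensation formula shows that a.s.\ no jump of $Z$ lands on $0$. Thus $\cC_{T_0}=\{T_0<\infty\}$ a.s. Put
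\[
\phi_1(x):=\PP_x(T_0<\ee,\ A_{T_0}(f)<\infty),\qquad \phi_2(x):=\PP_x(T_0<\ee,\ A_{T_0}(f)=\infty).
\]
Then $\phi_1(x)+\phi_2(x)=p(-x)$, and $\phi_i(x)\ge Q(x,y)\phi_i(y)$ for $y\ne0$ by the strong Markov property. Let $q:=h/H$, so that $q(y)+q(-y)=1$. We can choose $i\in\{1,2\}$ and nonzero $z_l\to0$ with $q(z_l)\ge1/2$ and $\phi_i(z_l)\ge1/3$ for all $l$. For $x\in\bigcup_j\Delta_j$, Lemma \ref{lblock}(a) gives $\liminf_lQ(x,z_l)\ge p(-x)/2$. Hence $\phi_i(x)\ge p(-x)/6$ for all $x\neq0$ near $0$.

By Lemma \ref{l01}, $A_{T_0}(f)$ is either a.s.\ finite on $\{T_0<\infty\}$ for all $x\ne0$, or a.s.\ infinite there for all $x\ne0$. Let $\PP:=\int_\R\PP_x\,dx$. It remains to show that $\PP(A_\tau(f)=\infty)=0$ if and only if \eqref{W} holds. Since $\int u=1$, we have $u(0)\int G(x,y)dx=h(y)$. Therefore
\begin{equation}\label{mom}
\EE A_\tau(g)=\int gh,\qquad \EE[A_\tau(g)^2]=2u(0)\iint h(x)g(x)G(x,y)g(y)\,dx\,dy .
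\end{equation}

\emph{Step 2: truncation.} Put
\[
M_k(s):=\int_{\Delta_k\cap\{q>s\}}fH,\qquad \gamma_k:=\int_0^1(1\wedge M_k(s))\,ds,
\]
and $s_k:=\min\{s\ge0:M_k(s)\le1\}$. Then \eqref{W} means $\sum_k\gamma_k<\infty$, and $s_k\le\gamma_k$. Choose $\lambda_k\in[0,1]$ so that
\[
f_k:=f1_{\Delta_k}\big(1_{\{q>s_k\}}+\lambda_k1_{\{q=s_k\}}\big)
\]
satisfies $\int f_kH=1\wedge M_k(0)$. Then $\int_{\{q>s\}}f_kH=1\wedge M_k(s)$ for every $s\ge0$. Integrating in $s$ gives
\[
\int f_kh=\gamma_k,\qquad \int f_kH\le1 .
\]

\emph{Step 3: convergence.} Let $f_k':=f1_{\Delta_k\cap\{q\le s_k\}}$ and $\alpha_k:=\EE[1-e^{-A_\tau(f_k')}]<\infty$. If $s_k=0$, then $f'_k=0$. Otherwise take $g\le f_k'$ from Lemma \ref{lcap}, so that $\int gh=\alpha_k$. We have $hg=H\cdot qg$ and $g\ge qg/s_k$. So \eqref{mom} and Lemma \ref{lblock}(b) give
\[
\alpha_k\ge\tfrac12\EE[A_\tau(g)^2]\ge\frac{u(0)}{s_k}\cE(qg)\ge\frac{u(0)\beta}{s_k}\alpha_k^2 .
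\]
In both cases $\alpha_k\le s_k/(u(0)\beta)$. Since $f1_{\Delta_k}\le f_k+f_k'$,
\[
\EE\big[1-e^{-A_\tau(f1_{\Delta_k})}\big]\le\Big(1+\frac1{u(0)\beta}\Big)\gamma_k .
\]
Each $A_\tau(f1_{\Delta_k})$ is finite $\PP$-a.e. If $\sum_k\gamma_k<\infty$, it follows that $\sum_kA_\tau(f1_{\Delta_k})<\infty$ a.e. The $\Delta_k$ cover a punctured neighbourhood of $0$, and $\tau<\infty$. By local integrability, $A_\tau(f)<\infty$ a.e.

\emph{Step 4: divergence.} Suppose that $\Gamma_N:=\sum_{k\le N}\gamma_k\to\infty$, and put $F_N:=\sum_{k\le N}f_k\le f$. By Lemma \ref{lblock}(a), there is a constant $C'$ such that
\[
\int G(x,y)F_N(y)\,dy\le\Gamma_N+C',\qquad x\in\bigcup_j\Delta_j .
\]
By \eqref{mom}, the variables $A_\tau(F_N)/\Gamma_N$ have integral $1$ and are bounded in $L^2(\PP)$.

They all vanish unless $Z$ visits the compact set $\{H\le r_1\}$ before $\ee$. This event has finite $\PP$-measure. Indeed, after such a visit the expected time spent before $\ee$ in a fixed larger interval is bounded below, while the $\PP$-integral of that time is at most the length of the interval. So the variables are uniformly integrable on a finite measure space and cannot tend to $0$ a.e. Hence $\PP(A_\tau(f)=\infty)>0$.
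\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Write $A:=A_\infty$. The ratio in the definition of $\Capa_x(f)$ equals $2(\EE_xA(g))^2/\EE_x[A(g)^2]$. For $g\le f$ and $L>0$, the Cauchy--Schwarz inequality gives
\[
\EE_xA(g)\le L+\big(\EE_x[A(g)^2]\,\PP_x(A(f)>L)\big)^{1/2}.
\]
Letting $M\to\infty$ and then $L\to\infty$ proves the upper bound.

Suppose that $\alpha:=\PP_x(A(f)=\infty)>0$, and let $\lambda\in(0,1)$. By monotone convergence there is a bounded, compactly supported $f'\le f$ with
\[
\alpha':=\EE_x[1-e^{-\lambda A(f')}]\ge(1-\lambda)\alpha .
\]
Lemma \ref{lcap} gives $g\le\lambda f'$ with $\EE_xA(g)=\alpha'$ and $\EE_x[A(g)^2]\le2\alpha'$. The function $g/\lambda\le f$ has $\EE_xA(g/\lambda)=\alpha'/\lambda$, and its ratio is at least $\alpha'$. Letting $\lambda\to0$ proves the lower bound.

For the last claim, note that on $\{\zeta=\infty\}$ the path is bounded away from $0$ and spends a finite time in $(0,1)$. There $A(f)$ and $A(f1_{[1,\infty)})$ are finite together. The event $\{A(f1_{[1,\infty)})<\infty\}$ has probability $0$ or $1$ by the Hewitt--Savage law, as in \cite[Lemma 5]{DK16}. Now apply \eqref{cap}.
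\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
(i) Take $b=c=0$, $\alpha\in(1,2)$ and
\[
\pi(dz)=|z|^{-1-\alpha}\Big(1_{(0,1/2)}(z)+\frac{1_{(-1/2,0)}(z)}{\log(1/|z|)}\Big)dz .
\]
At infinity $\Psi$ is equivalent to the exponent $\Psi_\alpha$ of a spectrally positive $\alpha$-stable process. So \eqref{H} holds, and $H(y)\asymp|y|^{\alpha-1}$ near $0$. By Fourier inversion and dominated convergence,
\[
\lim_{y\uparrow0}|y|^{1-\alpha}u(0)h(y)=\frac1{2\pi}\int_\R\frac{1-e^{i\xi}}{\Psi_\alpha(\xi)}\,d\xi .
\]
The same formula holds for the stable process itself. That process has no negative jumps, so its function $p$ is exponential on $(-\infty,0)$ and the limit is $0$. Hence $q(y)=h(y)/H(y)\to0$ as $y\uparrow0$.

Moreover, $Z$ does not creep downwards. Otherwise \eqref{V}, \eqref{Gz} and the compensation formula would give
\[
1\ge\PP_1(Z_\zeta<0,\ \zeta<\infty)\ge C^{-1}\int_0^1V(y)\pi((-\infty,-y))\,dy=\infty .
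\]
So, on $\{T_0<\infty\}$, $Z$ a.s.\ spends positive time in every $(-\varepsilon,0)$ before $T_0$. Given $\varepsilon$, we can thus choose $\varepsilon>\varepsilon_n\downarrow0$ and $K_n<\infty$ such that the time spent in $[-\varepsilon_n,-\varepsilon_{n+1}]$ before $T_0$ exceeds $1/K_n$ with conditional probability at least $1-2^{-n}$. A continuous $f$ that is at least $K_n$ on these intervals and vanishes outside $(-\varepsilon,0)$ has $A_{T_0}(f)=\infty$. Therefore a test $\nu$ must charge every $(-\varepsilon,0)$.

Choose points $z_n\uparrow0$ in the support of $\nu$, and disjoint small intervals around them. We can arrange that the $n$th interval meets at most two blocks and that $q<2^{-n}$ on it. Let $f$ be a sum of continuous functions carried by these intervals, each with $\nu$-integral at least $1$. Then $\int f\,d\nu=\infty$, while the series in \eqref{W} is at most $2\sum_n2^{-n}$. This contradicts Theorem \ref{t2}.

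(ii) By the strong Markov property, the $\PP_x$-probability of visiting $[y-\varepsilon,y+\varepsilon]$ is at most $U([y-x-2\varepsilon,y-x+2\varepsilon])/U([-\varepsilon,\varepsilon])$. We use the renewal theorem \cite[Theorem I.21]{Ber}. If $\EE_0|Z_1|=\infty$, this bound tends to $0$ as $y\to\infty$. Otherwise it tends to $4\varepsilon/(\EE_0[Z_1]\,U([-\varepsilon,\varepsilon]))$. In that case the integral in \eqref{H} diverges by hypothesis, and Fatou's lemma gives, as $\varepsilon\to0$,
\[
\frac{U([-\varepsilon,\varepsilon])}{\varepsilon}\ge\frac1\varepsilon\int\Big(1-\frac{|z|}\varepsilon\Big)^+U^1(dz)=\frac1{2\pi}\int_\R\Big(\frac{\sin(\varepsilon\xi/2)}{\varepsilon\xi/2}\Big)^2\re\frac1{1+\Psi(\xi)}\,d\xi\to\infty .
\]
In either case there are $\varepsilon_n\in(0,1)$ and $L_n\ge n+1$ such that $[y-\varepsilon_n,y+\varepsilon_n]$ is visited with probability at most $2^{-n}$ whenever $y\ge L_n$.

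A test $\nu$ has unbounded support, since $A_\infty(f)=\infty$ when $f=1$ near infinity. Choose $z_n\ge L_n$ in its support. Let $f$ be a sum of continuous functions carried by $[z_n-\varepsilon_n,z_n+\varepsilon_n]$, each with $\nu$-integral at least $1$. Then $\int f\,d\nu=\infty$. But a.s.\ only finitely many of these intervals are visited, so $A_\infty(f)<\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The blocks are symmetric and $q(y)+q(-y)=1$. Under either hypothesis there is therefore $\varepsilon>0$ such that $M_k(\varepsilon)\ge\varepsilon M_k(0)$ for all large $k$. Hence $\gamma_k\asymp1\wedge\int_{\Delta_k}fH$, which proves the first claim.

As $\xi\to\infty$, the integral $\int_0^1y^{-\theta}(1-\cos\xi y)dy$ is of order $\xi^{\theta-1}$ for $1<\theta<3$, and of order $\log\xi$ for $\theta=1$. By \eqref{FH} and Fubini's theorem, this gives the result for $1\le\theta<3$. Both conditions fail at $\theta=2$ because $H(y)/y\to\infty$, so both fail for all larger $\theta$.
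\end{proof}

\end{document}
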